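# A short construction of exponentially many cs-neighborly spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$ we construct $\Omega(2^n)$ pairwise non-isomorphic centrally symmetric combinatorial $(2k-1)$-spheres with $2n$ vertices that are cs-$k$-neighborly. This one statement contains the three existence results of Novik and Zheng's *New families of highly neighborly centrally symmetric spheres*, and it answers a question posed there. We also deduce their theorem about the particular sphere $\Lambda^{2k-1}_n$. The proofs use only two standard facts about PL balls and, for the last deduction, the Dehn–Sommerville relations.

## 1. Introduction

Let $V_n=\{\pm1,\dots,\pm n\}$. A subset of $V_n$ is *admissible* if it contains no pair $\{v,-v\}$. A simplicial complex $X$ with admissible faces is *centrally symmetric* (cs) if $X=-X$. It is *cs-$k$-neighborly* on $V_n$ if every admissible subset of $V_n$ of size at most $k$ is a face. All balls and spheres are combinatorial (PL). In asymptotic statements $k$ is fixed and $n\to\infty$.

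### Known results

Jockusch [1] for $k=2$, and Novik and Zheng [3] for all $k$, constructed a cs $(2k-1)$-sphere $\Delta^{2k-1}_n$ that is cs-$k$-neighborly on $V_n$, for each $n\ge 2k$. Put
$$\Lambda^{2k-1}_n=\operatorname{lk}\big(\{1,2\},\Delta^{2k+1}_{n+2}\big).$$
The main results of Novik and Zheng [4, Theorems 4.2, 7.9 and 6.2] are the following.

1. The $(2k-1)$-sphere $\Lambda^{2k-1}_n$ has $2n$ vertices and is cs and cs-$k$-neighborly. For $k\ge2$ and large $n$, it is not isomorphic to $\Delta^{2k-1}_n$.
2. There are $\Omega(2^n)$ non-isomorphic cs $3$-spheres with $2n$ vertices that are cs-$2$-neighborly.
3. For $k\ge3$, there are $\Omega(2^n)$ non-isomorphic cs $(2k-1)$-spheres with $2n$ vertices that are cs-$(k-1)$-neighborly.

The first part of [4, Problem 9.2] asks for (3) with cs-$k$-neighborly spheres. For $k\ge3$ and large $n$, the survey [5, Section 5] records only two such spheres, and I know of no later improvement.

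### Results of this paper

**Theorem A.** *Let $k\ge2$ and $n\ge2k+2$. There are at least*
$$\frac{2^{\,n-2k}}{(4k+4)^2\,(4k-4)!}$$
*pairwise non-isomorphic cs $(2k-1)$-spheres with vertex set $V_n$ that are cs-$k$-neighborly.*

Theorem A is new for $k\ge3$ and solves the first part of Problem 9.2. It implies (2), (3), and the existence of a cs-$k$-neighborly sphere other than $\Delta^{2k-1}_n$. A short supplement recovers (1) for the specific sphere named there.

**Theorem B** (Novik–Zheng). *For $k\ge1$ and $n\ge2k$, the complex $\Lambda^{2k-1}_n$ is a cs $(2k-1)$-sphere that is cs-$k$-neighborly on $\{\pm3,\dots,\pm(n+2)\}$. For $k\ge2$ and large $n$, it is not isomorphic to $\Delta^{2k-1}_n$.*

### Method

The proofs in [4] start from the results of [3] and then use three different constructions. Statement (1) uses necessary conditions on facets and a case analysis of faces of codimension two. Statement (2) uses a list of all facets of $\Delta^3_n$ and a reconstruction of trees in its facet-ridge graph. Statement (3) uses a classification of neighborly edge links, the automorphism group of $\Delta^{2k-1}_n$, and bistellar flips.

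We replace these by two observations.

- The recursion of [3] allows a free binary choice at each step, in dimension zero. The two extreme sequences of choices give $\Delta$ and $\Lambda$.
- In every resulting sphere, the vertex $m$ is singled out by the facets that contain $m+2$ and otherwise lie in $V_m$. This recovers the labeling up to a bounded number of possibilities.

For the sphere $\Delta$, the recursion and the properties in Proposition 1 are due to Novik and Zheng [3], who built on [1]. Their construction is a cs analogue of Shemer's sewing [7]. We prove these properties from scratch, for all choices, by one induction on $n$. The ideas of using special edge links to restrict isomorphisms and of counting typical facets also appear in [4]. No result of [1], [3] or [4] is assumed.

### Conventions

For pure complexes $X,Y$ of the same dimension, $X\setminus Y$ is the complex generated by the facets of $X$ that are not in $Y$. For a complex $X$ we write $\pm X=X\cup(-X)$. The cone over $X$ with apex $v$ is $v*X$. The *void* complex has no faces, and its cone and boundary are void.

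The boundary of a ball is generated by the ridges that lie in exactly one facet, and it is a sphere. The boundary of a single vertex is $\{\emptyset\}$. Faces not in the boundary are *interior*. A cone over a ball is a ball. We use two standard facts [6, Chapter 3].

- **(P1)** If two $d$-balls intersect in a $(d-1)$-ball contained in both boundaries, then their union is a $d$-ball.
- **(P2)** If $D$ is a $d$-ball in a $d$-sphere $S$, then $S\setminus D$ is a $d$-ball, and $\partial(S\setminus D)=\partial D=D\cap(S\setminus D)$.

## 2. The spheres

For complexes $X,Y$ with vertices in $V_{n-1}$, put
$$\langle X,Y\rangle_n=(n*X)\cup-(n*Y).$$
Then $-\langle X,Y\rangle_n=\langle Y,X\rangle_n$. Inclusions between such complexes, and the absence of common facets, can be checked entry by entry.

A *seed* is a sequence $x_1,x_2,\dots$ with
$$x_1\in\{1,-1\},\qquad x_n\in\{x_{n-1},\,n\}\quad(n\ge2).$$
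Fix a seed. We define complexes $B_n(p,q)$ for $0\le p\le q$ and $1\le p+q\le n$, and complexes $S^k_n$ for $1\le k\le n/2$. Let $B_n(-1,q)$ be void, and let $B_n(0,1)$ be the vertex $x_n$. Let $S^k_{2k}$ be the boundary of the cross-polytope, which consists of all admissible subsets of $V_{2k}$. Then set
$$B_n(p,q)=\langle B_{n-1}(p,q-1),\,B_{n-1}(p-1,q)\rangle_n\qquad(p<q,\ q\ge2),\tag{2.1}$$
$$S^k_n=\partial B_n(k,k+1)\qquad(n>2k),\tag{2.2}$$
$$B_n(k,k)=S^k_n\setminus B_n(k-1,k+1).\tag{2.3}$$
We abbreviate
$$D^k_n=B_n(k-1,k+1),\qquad M^k_n=S^k_n\setminus\pm D^k_n .$$

**Proposition 1.** *The following hold for every seed.*

**(a)** *$B_n(p,q)$ is a ball whose facets are admissible $(p+q)$-subsets of $V_n$. It contains every admissible subset of $V_n$ of size at most $p$, and its interior faces have size at least $q$.*

**(b)** *$B_n(p,q)$ contains $-B_n(p-1,q+1)$ and shares no facet with $B_n(p-1,q+1)$.*

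**(c)** *$S^k_n$ is a cs $(2k-1)$-sphere that is cs-$k$-neighborly on $V_n$ and contains $D^k_n$.*

**(d)** *If $p<q$ and $q\ge2$, then $\partial B_n(p,q)$ contains $B_n(p,q-1)$ and $B_n(p-1,q)$.*

*Proof.* The claims about $B_n(0,1)$ are trivial, and they cover $n=1$. We use induction on $n$, writing $B=B_n$ and $B'=B_{n-1}$.

*Step 1: (a) and (b) for $p<q$, $q\ge2$.* Put $X=B'(p,q-1)$ and $Y=B'(p-1,q)$. By (b) for $n-1$, we have $-Y\subseteq X$. If $p=0$, then $B(p,q)$ is a cone over a ball. Otherwise it is the union of two cones over balls, which meet in $-Y$, so it is a ball by (P1). Listing the ridges that lie in exactly one facet gives
$$\partial B_n(p,q)=\langle\partial X,\partial Y\rangle_n\cup(X\setminus-Y).\tag{2.4}$$
So, up to sign, an interior face is either an interior face of $X$ or $Y$ with $n$ added, or an interior face of $Y$. In each case its size is at least $q$. An admissible set of size at most $p$ lies in $-(n*Y)$ if it contains $-n$, and in $n*X$ otherwise. This proves (a).

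For (b) we may assume $p\ge1$. Put $Z=B'(p-2,q+1)$, so that
$$B(p,q)=\langle X,Y\rangle_n,\qquad B(p-1,q+1)=\langle Y,Z\rangle_n .$$
By induction, $Y$ shares no facet with $X$ or with $Z$. Hence the two displayed balls share no facet. Also $Z\subseteq-Y\subseteq X$, so $-\langle Y,Z\rangle_n=\langle Z,Y\rangle_n\subseteq\langle X,Y\rangle_n$.

*Step 2: (c).* This is clear for $n=2k$, so let $n>2k$. By Step 1, the ball $B(k,k+1)$ has every admissible set of size at most $k$ on its boundary. Thus $S^k_n$ is a cs-$k$-neighborly $(2k-1)$-sphere.

Apply (2.4) with $X=S^k_{n-1}\setminus D^k_{n-1}$ and $Y=D^k_{n-1}$. By (P2) we have $\partial X=\partial Y$, so
$$S^k_n=\langle\partial D^k_{n-1},\,\partial D^k_{n-1}\rangle_n\cup M^k_{n-1}.\tag{2.5}$$
This complex is cs. It contains $D^k_n=\langle B'(k-1,k),B'(k-2,k+1)\rangle_n$, because both entries lie in $\partial D^k_{n-1}$ by (d) for $n-1$.

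*Step 3: (a) and (b) for $p=q=k$.* By Step 2 and (P2), $B(k,k)=S^k_n\setminus D^k_n$ is a ball with boundary $\partial D^k_n$. An admissible set of size at most $k$ lies in $S^k_n$ and is not interior to $D^k_n$, so it lies in $B(k,k)$. If its size is less than $k$, then it also lies in $D^k_n$, and hence on the common boundary. This proves (a).

By (b) for $n-1$, the two entries of $D^k_n=\langle B'(k-1,k),B'(k-2,k+1)\rangle_n$ share no facet. So $D^k_n$ and $-D^k_n$ share no facet. Both lie in $S^k_n$, and (b) follows.

*Step 4: (d).* For $(p,q)=(0,2)$, the claim is that $x_n$ is an endpoint of the edge $\{x_{n-1},n\}$. This is the definition of a seed. For $(p,q)=(k,k+1)$, the claim follows from Step 2 and (2.3).

In the remaining cases $q\ge p+2$ and $q\ge3$, so
$$B(p,q-1)=\langle B'(p,q-2),\,B'(p-1,q-1)\rangle_n,$$
$$B(p-1,q)=\langle B'(p-1,q-1),\,B'(p-2,q)\rangle_n,$$
where the second line is needed only for $p\ge1$. Let $X,Y$ be as in Step 1. By (d) for $n-1$, both first entries lie in $\partial X$ and both second entries lie in $\partial Y$. Now apply (2.4). ∎

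We record three consequences of (2.5).

First, every facet of $\pm D^k_n$ contains $n$ or $-n$. Hence the cs complexes $M^k_n$ are nested:
$$M^k_{n-1}\subseteq M^k_n\qquad(n>2k).\tag{2.6}$$

Second, let $k\ge2$ and $n>2k$. The link of $n$ in $S^k_n$ is $\partial D^k_{n-1}$. By (2.4), the link of $n-1$ in this complex is $\partial B_{n-2}(k-1,k)$. Thus
$$\operatorname{lk}\big(\{n-1,n\},S^k_n\big)=S^{k-1}_{n-2}.\tag{2.7}$$

Third, for $j\ge3$ the cycle $S^1_j$ arises from $S^1_{j-1}$ by subdividing the edge $D^1_{j-1}$ with the vertex $j$, and the opposite edge with $-j$. In particular,
$$\text{the neighbors of } j \text{ in } S^1_j \text{ are } j-1 \text{ and } x_{j-2}.\tag{2.8}$$

## 3. Proof of Theorem A

For $k\ge2$ and $2k-1\le m\le n-2$, let $\mathcal F_m$ be the set of facets of $S^k_n$ that contain $m+2$ and have all their other vertices in $V_m$. The next lemma is the key computation.

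**Lemma 2.** *Every member of $\mathcal F_m$ contains $m$ and is a facet of $M^k_n$. Moreover, $G\cup\{m,m+2\}\in\mathcal F_m$ for every facet $G$ of $M^{k-1}_{m-1}$.*

*Proof.* Applying (2.1) twice shows that each facet of $\pm D^k_r$ meets both $\{r,-r\}$ and $\{r-1,-(r-1)\}$. So for $r\ge m+2$, no such facet is contained in $V_m\cup\{m+2\}$. It follows that the members of $\mathcal F_m$ are facets of $M^k_n$. By (2.5), it also follows that $\mathcal F_m$ is the same for all $n\ge m+2$.

Take $n=m+2$. By (2.5), the members of $\mathcal F_m$ are obtained by adding $m+2$ to those facets of $\partial D^k_{m+1}$ that lie in $V_m$. By (2.4), these are the facets of $B_m(k-1,k)\setminus-B_m(k-2,k+1)$. Put
$$X=B_{m-1}(k-1,k-1),\qquad Y=D^{k-1}_{m-1},\qquad Z=B_{m-1}(k-3,k+1).$$
Then
$$B_m(k-1,k)\setminus-B_m(k-2,k+1)=\langle X,Y\rangle_m\setminus\langle Z,Y\rangle_m=m*(X\setminus Z).$$
All facets of this complex contain $m$. Finally, $X=S^{k-1}_{m-1}\setminus Y$, and $Z\subseteq-Y$ by Proposition 1(b). Hence $X\setminus Z\supseteq M^{k-1}_{m-1}$. ∎

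**Lemma 3.** *For all $k\ge1$ and $n\ge2k$, the facets of $M^k_n$ cover $V_n$.*

*Proof.* The ball $B_{p+q}(p,q)$ has $\sum_{i=0}^{p}\binom{p+q}{i}$ facets. Indeed, this holds for $B_1(0,1)$. It is preserved by (2.1) because of Pascal's rule, and by (2.3) because $S^k_{2k}$ has $2^{2k}$ facets. So $D^k_{2k}$ contains fewer than half the facets of $S^k_{2k}$, and $M^k_{2k}$ has a facet. That facet and its negative cover $V_{2k}$.

By (2.6), no $M^k_n$ is void. By (2.6) and symmetry, it remains to find a facet of $M^k_n$ containing $n$ when $n>2k$. For $k=1$, only one of the two edges at $n$ lies in $\pm D^1_n$. For $k\ge2$, apply Lemma 2 with $m=n-2$. ∎

The complex $M^{k-1}_{m-1}$ therefore covers $V_{m-1}$ and has two disjoint facets $G$ and $-G$. With Lemma 2 this gives
$$\bigcap_{F\in\mathcal F_m}F=\{m,m+2\},\qquad\bigcup_{F\in\mathcal F_m}F\supseteq V_{m-1}.\tag{3.1}$$

For the rest of this section let $k\ge2$ and $n\ge2k+2$. Put
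$$W=V_{2k-2}\cup(V_n\setminus V_{n-4}),$$
a set of $4k+4$ vertices.

**Lemma 4.** *If the link of an edge $e$ in $S^k_n$ is cs, then $e\subseteq W$.*

*Proof.* By symmetry we may assume $e=\{a,b\}$ with $|a|<b$. Suppose $e\not\subseteq W$. Then $b\ge2k-1$ and $|a|\le n-4$. Put $m=b$ if $b\le n-2$, and $m=b-2$ otherwise. In both cases $2k-1\le m\le n-2$ and $a\in V_{m-1}$, and $e$ contains exactly one of $m$ and $m+2$.

By (3.1), some $F\in\mathcal F_m$ contains $e$. Since the link of $e$ is cs, $F'=e\cup-(F\setminus e)$ is a facet, and so is $-F'$. One of these two facets contains $m+2$ and $-m$, with all its other vertices in $V_{m-1}$. It is a member of $\mathcal F_m$ that does not contain $m$, contradicting (3.1). ∎

*Proof of Theorem A.* By (2.7), applied $k-1$ times, the labeled sphere $S^k_n$ determines the cycle $S^1_{n-2k+2}$. For $j\ge3$, the cycle $S^1_j$ determines $x_{j-2}$ by (2.8), and it determines $S^1_{j-1}$ by undoing the subdivisions. So $S^k_n$ determines $x_1,\dots,x_{n-2k}$. The seeds therefore produce at least $2^{n-2k}$ distinct labeled spheres. All of them are cs and cs-$k$-neighborly by Proposition 1(c).

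Fix one of them, $\Sigma$. If $\varphi:T\to\Sigma$ is an isomorphism from a sphere $T$ of the family, then $T=\varphi^{-1}(\Sigma)$. So it suffices to show that at most $(4k+4)^2(4k-4)!$ permutations $\varphi$ of $V_n$ arise in this way, as $T$ ranges over the family.

Since $k\ge2$, the non-edges of $T$ and $\Sigma$ are exactly the antipodal pairs. Hence $\varphi(-v)=-\varphi(v)$ for all $v$. By (2.7), the edge $\{n-1,n\}$ has a cs link in $T$, so its image has a cs link in $\Sigma$. By Lemma 4, there are at most $(4k+4)^2$ possibilities for $(\varphi(n-1),\varphi(n))$.

Now suppose that $\varphi(m+1),\dots,\varphi(n)$ are known, where $2k-1\le m\le n-2$. Then the set $\varphi(V_m)$ is known. Consider the facets of $\Sigma$ that contain $\varphi(m+2)$ and have all their other vertices in $\varphi(V_m)$. By (3.1) applied to $T$, their intersection is $\{\varphi(m),\varphi(m+2)\}$. This determines $\varphi(m)$, independently of $T$.

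Thus $(\varphi(n-1),\varphi(n))$ determines $\varphi$ outside $V_{2k-2}$. There are at most $(4k-4)!$ ways to complete it. ∎

**Remark.** Suspension gives $\Omega(2^n)$ non-isomorphic cs-$k$-neighborly cs $2k$-spheres with $2n$ vertices, because a suspension determines its base up to isomorphism. Indeed, if a complex is a suspension with respect to two different pairs of poles, then the pairs are disjoint. Both bases are then suspensions of the subcomplex induced on the remaining vertices.

## 4. Proof of Theorem B

Take the constant seed $x_j=-1$, so that $D^1_n$ is the edge $\{-1,n\}$. Then (2.1), (2.3) and (2.5) are the defining recursions of [4, Definition 2.6], with $B^{d,i}_n=B_n(i,d+1-i)$. So this seed gives $S^k_n=\Delta^{2k-1}_n$.

**Lemma 5.** *After each vertex $\pm(j+2)$ is renamed $\pm j$, the complex $\Lambda^{2k-1}_n$ is the sphere $S^k_n$ of the seed $x_j=j$.*

*Proof.* Use plain letters for the constant seed and tildes for the seed $x_j=j$. Let $e$ be $\{1,2\}$ or $\{-1,-2\}$. Write $X/e$ for the renamed link of $e$ in $X$, which is void if $e\notin X$. We show, for both choices of $e$ together, that
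$$B_{n+2}(p+1,q+1)/e=\tilde B_n(p,q),\qquad S^{k+1}_{n+2}/e=\tilde S^k_n.$$
Taking links commutes with boundaries and differences, and
$$\langle X,Y\rangle_{n+2}/e=\langle X/e,\;Y/(-e)\rangle_n.$$
So the identities propagate through (2.1)–(2.3), and only the three initial cases need checking.

- *The case $p=-1$.* Each $B_r(0,s)$ is a simplex that contains neither $1$ nor $-2$. So the link of $e$ in it is void.
- *The case $(p,q)=(0,1)$.* We have $e\in M^1_2\subseteq M^1_{n+1}\subseteq B_{n+1}(1,1)$, while $-e\notin B_{n+1}(0,2)$. By (2.1), the only facet of $B_{n+2}(1,2)$ containing $e$ is $e\cup\{n+2\}$. So the renamed link is the vertex $n$.
- *The sphere with $n=2k$.* The link of $e$ in the cross-polytope boundary $S^{k+1}_{2k+2}$ is the cross-polytope boundary on the remaining antipodal pairs. ∎

Lemma 5 and Proposition 1(c) prove the first assertion of Theorem B. For the second, fix $k\ge2$. Let $\Delta$ and $\Lambda$ be the spheres $S^k_n$ of the seeds $x_j=-1$ and $x_j=j$. Put $\delta=1$ for $\Delta$ and $\delta=2$ for $\Lambda$. We first describe almost all their facets.

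For $r\ge3$, (2.8) shows that $\{r-\delta,r\}$ is an edge of $S^1_r$. It differs from $D^1_r=\{x_{r-1},r\}$, so it lies in $M^1_r$. Choose integers with
$$3\le r_1,\qquad r_i+3\le r_{i+1}\quad(1\le i<k),\qquad r_k\le n.$$
Let $P_1$ be $\{r_1-\delta,r_1\}$ or its negative. For $i\ge2$, let $P_i$ be $\{r_i-2,r_i\}$ or its negative. By induction on $i$, the set $P_1\cup\dots\cup P_i$ is a facet of $M^i_s$ for all $s\ge r_i$. This uses (2.6), Lemma 2 with $m=r_i-2$, and central symmetry.

Call the facets $P_1\cup\dots\cup P_k$ *regular*. There are $2^k\binom{n-2k}{k}$ of them.

The $h$-numbers of a $(2k-1)$-sphere sum to its number of facets, and they satisfy the Dehn–Sommerville relations $h_i=h_{2k-i}$ [2]. By cs-$k$-neighborliness, $h_i=2^i\binom ni+O(n^{i-1})$ for $i\le k$. So each of our spheres has $2^k\binom nk+O(n^{k-1})$ facets, of which only $O(n^{k-1})$ are not regular.

Call an edge *heavy* if it lies in at least $n^{k-3/2}$ facets, and let $n$ be large.

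*Heavy edges of $\Delta$.* Let $n/10\le r\le9n/10$. The edge $\{r-1,r\}$ occurs as $P_1$ in $\Omega(n^{k-1})$ regular facets. The edge $\{r-2,r\}$ occurs as $P_k$ in $\Omega(n^{k-1})$ regular facets. The same holds for their negatives. Hence $\Delta$ has more than $3n$ heavy edges.

*Heavy edges of $\Lambda$.* Here at most $2n$ edges can occur as a pair $P_i$. If any other edge lies in a regular facet, then it meets two different pairs, which leaves boundedly many possibilities for two of the $r_i$. Such an edge therefore lies in only $O(n^{k-2})$ regular facets. To be heavy, it must lie in at least $\frac12n^{k-3/2}$ of the $O(n^{k-1})$ other facets. Each facet has $\binom{2k}{2}$ edges, so only $O(\sqrt n)$ edges can do this. Hence $\Lambda$ has at most $2n+O(\sqrt n)$ heavy edges.

The number of heavy edges is an isomorphism invariant, so $\Delta\not\cong\Lambda$ for large $n$. This proves Theorem B. ∎
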